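\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\ot{\otimes}\def\La{\Lambda}\def\al{\alpha}\def\de{\delta}
\def\si{\sigma}\def\ka{\kappa}\def\E{\mathcal E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newenvironment{pf}{\par\noindent{\bf Proof\ \ }}{\hfill\rule{6.5pt}{6.5pt}\par\medskip}

\title{An obstruction for Poincar\'e polynomials\\ of even Hecke symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Poincar\'e polynomial of an even Hecke symmetry is reciprocal, has integer coefficients, and has only negative roots. In 1997 Ph\`ung H\^o Hai conjectured that every polynomial with these properties and with constant term $1$ occurs. We show that this is false for a generic value of the parameter $q$: for all but finitely many $q$, no Hecke symmetry has the polynomial $1+7t+13t^2+7t^3+t^4$. This completes the list of Poincar\'e polynomials in dimension at most $7$ for generic $q$, and it shows that the example is the smallest one.

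The obstruction comes from a commuting family of partial traces of the $R$-matrix. We prove that this family must have Jordan blocks along certain hypersurfaces, and that a space of small dimension has no room for them.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 16T25, 17B37, 81R50

\section{Introduction}

A {\em Hecke symmetry} on a finite dimensional complex vector space $V$ is an operator $R$ on $V^{\ot2}$ such that
$$
R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23},\qquad (R-q)(R+q^{-1})=0 .
$$
Its skew-symmetric algebra is $\La=T(V)/\langle{\rm Im}(R+q^{-1})\rangle$, and its Poincar\'e series is $P(t)=\sum_k t^k\dim\La^k$. The symmetry is {\em even of rank $p$} if $P$ is a monic polynomial of degree $p$.

Gurevich and Saponov \cite{GS1} attach a family of non-commutative orbits and projective modules to every even Hecke symmetry. Their formulae involve only $p$ and $q$, whereas the sizes of the algebras and of the idempotents depend on the whole of $P$. To know the scope of such a theory one has to know which polynomials $P$ occur.

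Two necessary conditions are known. The polynomial $P$ is reciprocal \cite{G}, and its roots are real and negative \cite{H,Da}. It is therefore a product of factors
\begin{equation}\label{factors}
1+t\qquad\hbox{and}\qquad 1+ct+t^2,\quad c\ge2 .
\end{equation}
Conversely, the rank two symmetries and the gluing construction of \cite{G} realize all products in which the numbers $c$ are integers. Hai conjectured that any reciprocal monic integer polynomial with negative roots is realized \cite[Section 4]{H}. Gurevich and Saponov, working with families $R(q)$ analytic in $q$, asked whether on the contrary the numbers $c$ must be integers\footnote{The polynomial $1+10t+12t^2+10t^3+t^4$ proposed there as a test case has $c=5-\sqrt{15}<2$. It is already excluded by the condition on the roots.} \cite[Section 2]{GS2}. We are not aware of any polynomial satisfying the two conditions which has been shown not to occur.

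The first undecided case is
$$
P_0(t)=1+7t+13t^2+7t^3+t^4=\Bigl(1+\tfrac{7+\sqrt5}{2}\,t+t^2\Bigr)\Bigl(1+\tfrac{7-\sqrt5}{2}\,t+t^2\Bigr).
$$
Our main result is the following.

\begin{theorem}\label{main}
There is a finite set $S$ of algebraic numbers such that for $q\notin S$ no Hecke symmetry with parameter $q$ has the Poincar\'e series $P_0$.
\end{theorem}

\begin{corollary}\label{list}
For all but finitely many $q$ which are not roots of unity, the Poincar\'e polynomials of even Hecke symmetries with $\dim V\le7$ are exactly the products of factors (\ref{factors}) with integer $c$ whose coefficient at $t$ is at most $7$.
\end{corollary}

Thus Hai's conjecture fails at every $q\notin S$, and it fails for the analytic families of \cite{GS2}. In categorical terms, the assignment of the numbers $7,13,7$ to the fundamental representations defines a positive integral dimension function on the representation ring of $U_q(sl(4))$, but for generic $q$ no fiber functor has these dimensions.

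We do not determine $S$. In particular, we do not exclude an isolated symmetry with the polynomial $P_0$ at $q=1$. So the weaker form of the conjecture, in which $q$ may be chosen depending on the polynomial, is not decided here.

The proof uses tori of automorphisms of $R$. The matrix of the quantum trace is such an automorphism. We show that for $P=P_0$ and transcendental $q$ its eigenspaces carry an action of a two-dimensional torus. (The use of a canonical automorphism to organize a classification goes back to \cite{AS}.) For an element $a$ of the torus, the character of $\La$ is a polynomial $\prod(1+\al_i(a)t)$. The numbers $q\al_i(a)$ are eigenvalues of the operator $X\mapsto\Tr_{(2)}(a_2R_{12}X_2)$. The main step shows that this operator acquires Jordan blocks on the hypersurfaces $\al_i=q^2\al_j$. It combines skew-invertibility with the convexity of $\log(\al_1\cdots\al_k)$. The resulting lower bound on the commutant of the torus, Proposition \ref{bound}, holds in any rank.

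The paper is organized as follows. Section \ref{s:prel} collects the known facts which we use. In Section \ref{s:few} we exclude two-dimensional tori with at most five weights, and in Section \ref{s:exist} we construct a two-dimensional torus. Sections \ref{s:ch} and \ref{s:walls} contain the general obstruction. In Section \ref{s:end} we apply it to $P_0$.

\section{Hecke symmetries and their gradings}\label{s:prel}

Until the last two proofs of the paper, $q$ is transcendental and $R$ is even of rank $p$. We put $k_q=(q^k-q^{-k})/\nu$, where $\nu=q-q^{-1}$, and $\de=2_q$, $R_i=R_{i,i+1}$. The product in $\La$ is denoted by $\wedge$. An {\em automorphism} of $R$ is an element $a\in GL(V)$ such that $a\ot a$ commutes with $R$. For such $a$ we put
$$
E_k(a)=\Tr(a|\La^k),\qquad P(t;a)=\sum_kE_k(a)t^k=\prod_{i=1}^p(1+\al_i(a)t).
$$
We shall use the following facts.

\medskip\noindent{\bf F1)} \cite{G} The $q$-antisymmetrizer $A^{(k)}$ is a projector whose kernel is that of $V^{\ot k}\to\La^k$. With either choice of sign,
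\begin{equation}\label{rec}
(k+1)_qA^{(k+1)}=A^{(k)}_{2\dots k+1}\bigl(q^{\pm k}-k_qR_1^{\pm1}\bigr)A^{(k)}_{2\dots k+1}.
\end{equation}

\noindent{\bf F2)} \cite{G,Sk} The pairings $\La^k\ot\La^{p-k}\to\La^p$ are non-degenerate. Also, $R$ is skew-invertible: the map $X\mapsto\Tr_{(2)}(R_{12}X_2)$ on $\End V$ has an inverse $X\mapsto\Tr_{(2)}(\Psi_{12}X_2)$.

\medskip\noindent{\bf F3)} \cite{GLS}, \cite[Section 2]{GPS} The matrix $C=\Tr_{(2)}\Psi_{12}$ is an automorphism, and
\begin{equation}\label{C}
C_2\Psi_{12}=R_{21}^{-1}C_1,\qquad P(t;q^pC)=\prod_{i=1}^p(1+q^{p+1-2i}t).
\end{equation}
Being determined by $R$, it commutes with all automorphisms.

\medskip\noindent{\bf F4)} \cite{H,Da} The trace of $a$ on the Schur module $V_\lambda$ is $s_\lambda(\al_1(a),\dots,\al_p(a))$. If the eigenvalues of $a$ are positive, these traces are non-negative. The sequence $E_k(a)$ is then totally positive, so all $\al_i(a)$ are positive. This holds whenever $\La$ is finite dimensional.

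\medskip
A {\em grading} is a decomposition $V=\bigoplus V_x$, indexed by points of a $\Q$-vector space, such that $R$ preserves the total weight. We write $n_x=\dim V_x$. The {\em rank} of the grading is the dimension of the affine span of its weights. Any function on the weights which respects all relations $x+y=z+u$ among them defines a new grading. After a shift we may assume that $\La^p$ has weight $0$. A grading of rank $r$ then becomes a faithful action of an $r$-dimensional torus $T$, and $E_{p-k}(a)=E_k(a^{-1})$ on $T$ by F2).

Let $\si$ be a real linear form on the character lattice of $T$. For a Laurent polynomial $F$, let $\deg_\si F$ be the largest value of $\si$ on its exponents, and let $\deg_\si F+\deg_{-\si}F$ be its {\em width}. The positive points of $T$ are written as $e^\si$. At these points $E_k^2\ge E_{k-1}E_{k+1}$ by F4), whence
\begin{equation}\label{concave}
2\deg_\si E_k\ge\deg_\si E_{k-1}+\deg_\si E_{k+1}.
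\end{equation}

If the weights are numbers, we call the $V_x$ {\em layers}. The top layer carries a Hecke symmetry whose skew-symmetric algebra is a subalgebra of $\La$, and so does the bottom layer. By F4), the degree of the Poincar\'e polynomial of such a layer is at most its dimension $m$. If this degree is two, the last coefficient is at most $m^2/4$.

Put $W=\La^2$, and define $\Delta:W\to V^{\ot2}$ by $\Delta(u\wedge v)=(q-R)(u\ot v)$. Let
$$
\Gamma=(1\ot\wedge)(\Delta\ot1):W\ot V\to V\ot W,\qquad
\Gamma'=(\wedge\ot1)(1\ot\Delta):V\ot W\to W\ot V .
$$

\begin{lemma}\label{exchange}
The maps $\Gamma$ and $\Gamma'$ are bijective. They restrict to mutually inverse maps between the kernels of the products $W\ot V\to\La^3$ and $V\ot W\to\La^3$.
\end{lemma}

\begin{pf}
Each map multiplies the image in $\La^3$ by $\de$. For $U_i=q-R_i$ we have $U_1U_2U_1-U_1=U_2U_1U_2-U_2=2_q3_qA^{(3)}$. Hence $\Gamma'\Gamma$ and $\Gamma\Gamma'$ are the identity on the kernels.
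\end{pf}

\begin{lemma}\label{chord}
Let $x\neq y$ be weights such that no other ordered pair of weights has the difference $x-y$. Then the map $X\mapsto\Tr_{(2)}((q-R)X_2)$ is bijective on $\Hom(V_y,V_x)$, and
$$\dim W_{x+y}\ge\max(n_x/n_y,\,n_y/n_x).$$
\end{lemma}

\begin{pf}
The space $\Hom(V_y,V_x)$ is a weight space of $\End V$ and consists of traceless operators. So the first claim follows from F2). Expanding $q-R=\Delta\circ\wedge$ in a basis of $W_{x+y}$ writes the map as a sum of $\dim W_{x+y}$ maps of the form $X\mapsto MX^tN$. Each of them has rank at most $\min(n_x,n_y)^2$.
\end{pf}

\section{Gradings with few weights}\label{s:few}

In this section and the next one $P=P_0$. Denote the weight of $\La^4$ by $2\ka$. By F2), $W_x$ is dual to $W_{2\ka-x}$ and $V_x$ is dual to $\La^3_{2\ka-x}$. Since $\dim W$ is odd, $\ka$ is a weight of $W$.

\begin{lemma}\label{two}
If the weights are $0$ and $1$, then $\ka=1$, $\{n_0,n_1\}=\{3,4\}$ and $\dim W_0=\dim W_2=2$.
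\end{lemma}

\begin{pf}
The weights $2\ka$ and $2\ka-1$ of $\La^3$ lie in $[0,3]$, so $\ka=1$. Put $r=\dim W_0=\dim W_2$. By (\ref{concave}), $r\ge1$. Both layers have Poincar\'e polynomials of degree two, so $4r\le\min(n_0,n_1)^2$. It remains to exclude $r=1$.

If $r=1$, both layers are even of rank two and $\dim W_1=11$. We may assume $n_1>n_0$. The pairings $V_1\ot V_1\to W_2$, $V_0\ot V_0\to W_0$ and $W_2\ot W_0\to\La^4$ are non-degenerate. Multiplying by $V_1$ on the left and by $V_0$ on the right, we see that $V_1\ot V_0\to W_1$ is injective. Hence $(n_1,n_0)=(5,2)$. But $\Gamma$ maps the $55$-dimensional space $W_1\ot V_1$ into $V_1\ot(V_0\wedge V_1)+V_0\ot W_2$, whose dimension is at most $52$.
\end{pf}

\begin{lemma}\label{three}
Let the weights be $0,1,2$. Then one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\ka=1$, $n_0\ge3$ and $(n_1,n_2)\ne(1,1)$;
\item[\rm(b)] $\ka=3$, $n_2\ge3$ and $(n_0,n_1)\ne(1,1)$;
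\item[\rm(c)] $\ka=2$, $n_0\ge2$ and $n_2\ge2$.
\end{enumerate}
In particular $n_0+n_2\ge4$. If $n_2=1$, then $\ka=1$ and $n_1>1$.
\end{lemma}

\begin{pf}
The weights of $\La^3$ show that $\ka\in\{1,2,3\}$.

Let $\ka=1$. Then $\dim\La^3_0=n_2$, so $n_0\ge3$. If $n_1=n_2=1$, the bottom layer is even of rank three and dimension $5$. Then $\dim W_0=\dim W_2=5$, $\dim W_1=3$ and $W_3=0$. But $\Gamma$ maps $W_2\ot V_1$ into $V_2\ot W_1+V_1\ot(V_1\wedge V_1)$, of dimension at most $4$. This proves (a), and the case $\ka=3$ is symmetric.

Let $\ka=2$. Shift the weights to $-1,0,1$ and suppose that $V_1=\C e$. Put $d=n_{-1}$ and $N=\dim W_{\pm1}$. We have $W_{\pm2}=0$ and $\dim W_0=13-2N$.

{\bf Step 1.} For $\omega\in W_1$ write $\Delta\omega=e\ot i'(\omega)+i(\omega)\ot e$. Then
$$\Gamma(\omega\ot e)=e\ot(i'(\omega)\wedge e),\qquad \Gamma'(e\ot\omega)=(e\wedge i(\omega))\ot e .$$
So $i$ is injective and $W_1=V_0\wedge e=e\wedge V_0$. The space $Z=\{v\in V_0: e\wedge v=0\}$ has dimension $6-d-N$, and $W_1\wedge Z=0$.

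The component of $\Gamma(\omega\ot v)$ in $V_0\ot W_1$ is $i(\omega)\ot(e\wedge v)$. By Lemma \ref{exchange}, $\Gamma$ therefore identifies $W_1\ot Z$ with the space of all $e\ot\eta$, $\eta\in W_0$, such that $e\wedge\eta=0$ and $\Gamma'(e\ot\eta)\in W_1\ot V_0$. Let $c(\eta)\ot e$ be the component of $\Delta\eta$ in $V_{-1}\ot e$. The last condition reads $e\wedge c(\eta)=0$.

We apply Lemma \ref{chord} to the weights $\pm1$ in both orders. It shows that $v\mapsto c(e\wedge v)$ is bijective on $V_{-1}$, and that $v\mapsto v\wedge e$ is injective on $V_{-1}$. By F2), the second fact means that $e\wedge\cdot:W_0\to\La^3_1$ has rank $d$. By the first, $e\wedge c(\eta)=0$ imposes exactly $d$ further conditions on its kernel. Thus
$$N(6-d-N)=13-2N-2d .$$
The discriminant of this equation for $N$ is $(d-2)(d-6)$, and $1\le d\le5$. The only integer solution is $d=2$, $N=3$.

{\bf Step 2.} Now $\dim V_0=4$ and $\dim W_0=7$. Let $j:W_{-1}\to V_0\ot V_{-1}$ be the indicated component of $\Delta$, and let $\pi:V_{-1}\ot V_0\to W_{-1}$ be the product. The component $W_{-1}\ot V_0\to V_0\ot W_{-1}$ of $\Gamma$ is $B=(1\ot\pi)(j\ot1)$.

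In the $14$-dimensional space $V_{-1}\ot W_0$ consider the vectors $z$ with zero image in $\La^3$ and with $\Gamma'z\in W_{-1}\ot V_0$. The first requirement is one condition. The second is at most four conditions, since the component of $\Gamma'$ in $W_0\ot V_{-1}$ factors through $V_{-1}\ot e\ot V_{-1}$. For these vectors $\Gamma\Gamma'z=z$, so $B\Gamma'z=0$. Hence ${\rm rank}\,B\le12-9=3$.

On the other hand, in weight $-2$ the map $\Gamma'=(\pi\ot1)(1\ot j)$ is a bijection $V_{-1}\ot W_{-1}\to W_{-1}\ot V_{-1}$. So $\pi$ is onto, and
$$(\pi\ot1)(1\ot B)=(1\ot\pi)(\Gamma'\ot1):\ V_{-1}\ot W_{-1}\ot V_0\to W_{-1}\ot W_{-1}$$
is onto. This gives $2\,{\rm rank}\,B\ge9$, a contradiction. So $n_1\ge2$, and symmetrically $n_{-1}\ge2$.
\end{pf}

\begin{proposition}\label{few}
A grading of rank at least two has at least six weights.
\end{proposition}

\begin{pf}
Suppose there are at most five weights. Using all functions which respect the relations $x+y=z+u$, we may assume that these relations generate all affine dependencies among the weights. A non-trivial relation is a three-term progression or a parallelogram.

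Suppose first that some weight $x$ lies outside the affine span of the others. By Lemma \ref{two}, the others have total multiplicity at most $4$, and $\ka=x+y_0$ for one of them. By Lemma \ref{chord}, $x+y$ is a weight of $W$ for every weight $y\ne x$. So the other weights are symmetric about $y_0$, and they are $y_0$ and $y_0\pm b$. Give $x$ and $y_0$ the value $1$, and give $y_0\pm b$ the values $2$ and $0$. This grading has $n_0+n_2\le3$, contrary to Lemma \ref{three}.

In the remaining cases the weights lie in a plane and no four of them are collinear. Four weights must form a parallelogram. Five weights must satisfy two independent relations. Two parallelograms with three common vertices contain a progression. So we have either two progressions with one common point, or a parallelogram and a progression through two of its vertices. This leaves the seven sets below. We write $(i,j)$ for $ia+jb$ and apply Lemmas \ref{two} and \ref{three} to affine functions of $i,j$.

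{\em 1. $\{0,a,b,a+b\}$.} By Lemma \ref{three} for $i+j$ and $i-j+1$, each diagonal has multiplicity at least $4$. The total exceeds $7$.

{\em 2. $\{0,\pm a,\pm b\}$.} The same argument applies to $i+1$ and $j+1$.

{\em 3. $\{0,\pm a,b,2b\}$.} The function $i+1$ gives $n_a+n_{-a}\ge4$, so $n_b=n_{2b}=1$. This contradicts Lemma \ref{three} for $j$.

{\em 4. $\{0,a,b,a+b,2a+2b\}$.} The function $i-j+1$ gives $n_a+n_b\ge4$, so $n_0=n_{2a+2b}=1$. The functions $i$ and $j$ then give $\ka=a+b$. So $\La^3$ has the weight $0$, which is impossible for $n_0=1$.

{\em 5. $\{0,a,2a,b,2b\}$.} By Lemma \ref{chord}, $a+b$ and $2a+2b$ are weights of $W$. The only sum of two weights with both coordinates odd is $a+b$, so $\ka=a+b$. Then $W_0\ne0$ and $n_0\ge2$. Hence $n_a=n_{2a}=1$ or $n_b=n_{2b}=1$, contrary to Lemma \ref{three}.

In the last two cases, Lemma \ref{two} for $j$ shows that the row $\{0,a,2a\}$ has multiplicity at most $4$ and that its part $W'$ of $W$ has dimension $2$. If $W'=W_{2a}$, then $\Gamma$ maps $W_{2a}\ot V_a$ into $V_a\ot(V_a\wedge V_a)$ and $W_{2a}\ot V_0$ into $V_0\ot(V_{2a}\wedge V_0)$. This would force $n_a\ge2$ and $n_0n_{2a}\ge2$, which is too much. So $W'\ne W_{2a}$.

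{\em 6. $\{0,a,2a,b,a+b\}$.} By Lemma \ref{chord} and the last remark, $n_0=n_{2a}=1$. We have $j(\ka)=1$ by Lemma \ref{two}, while Lemma \ref{three} gives $i(\ka)=1$ and $(i+j)(\ka)=3$.

{\em 7. $\{0,a,2a,b,2a+b\}$.} The weights of $W$ with $j=2$ have even $i$, so by duality $W_a=W_{3a}=0$. Then $\Gamma$ vanishes on $W_0\ot V_a$ and on $W_{4a}\ot V_a$. Hence $W'=W_{2a}$, a contradiction.
\end{pf}

\section{Gradings defined by the quantum trace}\label{s:exist}

\begin{proposition}\label{exist}
If $P=P_0$, then $R$ has a grading of rank at least two.
\end{proposition}

\begin{pf}
Assume the contrary, and let $K$ be the semisimple part of $q^4C$. It acts as $1$ on $\La^4$. The eigenvalues of $K$ on $W$ are products of two eigenvalues on $V$, and they are invariant under inversion, with multiplicities. Since $q-R$ factors through $W$, we have the following criterion.

\smallskip
$(*)$ {\em A function $\gamma$ on the eigenvalues of $K$ on $V$ defines a grading if $\gamma(\lambda)+\gamma(\mu)$ depends only on $\lambda\mu$ whenever $\lambda\mu$ is an eigenvalue on $W$.}
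\smallskip

{\bf Step 1.} The criterion applies to all homomorphisms to $\Q$ of the group generated by the eigenvalues. So this group has rank at most one. Since $\Tr K$ is transcendental, the eigenvalues are roots of unity times powers of one transcendental number $z$. By (\ref{C}),
$$f:=E_1(K)=\de^3-2\de,\qquad w:=E_2(K)=(\de^2-1)(\de^2-2),\qquad \de=\frac{f(w-1)}{f^2-w}.$$
Hence $\de$ is a rational function of $z$ over a cyclotomic field. By the first equation it is a Laurent polynomial whose coefficients are algebraic integers. We have $E_k(K^{-1})=E_k(K)$, so $\de$ is fixed by $z\mapsto z^{-1}$ combined with complex conjugation of the coefficients. Thus $\de=cz^m+\dots+\bar cz^{-m}$ with $m>0$.

The coefficients of $f$ are sums of roots of unity, seven in all. If $\de$ had a next term $c'z^{m'}$ with $|m'|<m$, then $f$ would have the coefficients $c^3$, $3c^2c'$ and their complex conjugates. Some Galois conjugate of $3c^2c'$ has absolute value at least $3$, so this needs eight roots of unity. So $\de=cz^m+\bar cz^{-m}$, and the coefficients of $f$ are $c^3$, $c(3c\bar c-2)$ and their complex conjugates. If $c\bar c\neq1$, this totally positive integer has a conjugate $\ge2$. Then $c^3$ needs three roots of unity, and again we need eight. So $c$ is a root of unity and $q^{\pm1}=cz^m$.

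Changing $z$, we may assume $q=z^m$. Each eigenvalue is uniquely of the form $\epsilon z^{mh}$. We call $h\in\Q$ its {\em level} and the root of unity $\epsilon$ its {\em label}. The level is a grading. So {\em every function satisfying $(*)$ is an affine function of the level}.

{\bf Step 2.} By (\ref{C}), the labels on $V$ sum to $1$ on the levels $\pm1,\pm3$ and to $0$ on the other levels. The labels on $W$ sum to $1$ on the levels $\pm2,\pm4$, to $2$ on the level $0$, and to $0$ elsewhere. A minimal vanishing sum of at most five roots of unity is a rotated sum of all roots of order dividing $2$, $3$ or $5$ \cite{CJ}. So the seven eigenvalues arise from the labels $1$ on the levels $\pm1,\pm3$ in one of four ways.

{\em (i) On three levels, $1$ is replaced by $e^{\pm\pi i/3}$.} The function $\gamma(e^{j\pi i/3})=j$ of the label satisfies $(*)$. It is not a function of the level, a contradiction.

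{\em (ii) On one level $k$, $1$ is replaced by $e^{j\pi i/5}$, $j=\pm1,\pm3$.} A product with an even exponent $j\not\equiv0\pmod{10}$ has level $2k\ne0$. So its inverse is not a product, and it does not occur on $W$. Hence $\gamma=j$ satisfies $(*)$.

{\em (iii) Three labels $c,c\omega,c\omega^2$, where $\omega=e^{2\pi i/3}$, are added on a level $s$.} If $c^6\ne1$, the indicator function of the triple satisfies $(*)$. If $c^3=-1$ and $s\ne0$, the labels $\omega^{\pm1}$ do not occur on $W$, for the same reason as in (ii). Then $\gamma(1)=0$, $\gamma(-\omega^j)=j$ for $j=0,\pm1$, satisfies $(*)$. Finally, let $c^3=1$, or $c^3=-1$ and $s=0$. On each level of $W$ the labels are powers of $\omega$, or else they are negatives of such powers and sum to $0$. So the dimension of each level is congruent to its sum modulo $3$. This gives $13\equiv6\pmod3$, which is false.

{\em (iv) On one level $k$, $1$ is replaced by $e^{\pm\pi i/3}$, and two labels $c,-c$ are added on a level $s$.} If $c^{12}\ne1$, the indicator function of the pair satisfies $(*)$. Otherwise write the labels as powers $\xi^j$, with $\xi=e^{\pm\pi i/6}$. Choose the sign so that the exponents of the pair are one of those below, and define $\gamma(j)$ by $\gamma(0)=0$ and
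$$
\begin{array}{c|l}
\{0,6\}&\gamma(\pm2)=\pm1,\ \gamma(6)=0\\
\{3,9\}&\gamma(\pm2)=\pm1,\ \gamma(3)=\gamma(9)=0\\
\{1,7\}&\gamma(\pm2)=\pm2,\ \gamma(1)=\gamma(7)=1\\
\{2,8\}&\gamma(\pm2)=\pm1,\ \gamma(8)=-2
\end{array}
$$
In the first three rows, $\gamma(j)+\gamma(j')$ is determined by $j+j'$ modulo $12$, unless $j+j'\equiv\pm4$. Two conflicting products have equal levels only if $s=k$. In that case all products with the exponents $\pm4$ have level $2k$, and they do not occur on $W$. So $(*)$ holds.

In the last row the only conflict is $8+8\equiv2+2$. So $W$ must contain the exponent $4$ on the level $2s$, and hence the exponent $8$ on the level $-2s$. Therefore $s=-k$, or $-3s\in\{\pm1,\pm3\}\setminus\{k\}$. If $s=\pm1/3$, the indicator function of the pair satisfies $(*)$. Up to a change of sign of all levels, there remain the following pairs $(k,s)$.

If $k=1$ and $s=\pm1$, compare the products on the levels $4$ and $-4$. Only the exponent $-2$ can occur on the level $4$ of $W$, so the labels there do not sum to $1$.

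If $(k,s)=(3,-3)$, the level $6$ of $W$ is non-zero and has sum $0$. So its dimension is at least $2$. This is impossible, since the top layer of $V$ is two-dimensional.

If $(k,s)=(3,1)$, the products on the levels $-6$ and $-4$ have exponent $0$. So these levels of $W$ have dimensions $0$ and $1$. On the level $-2$ the exponents are $0,2,8$, so its dimension is odd. On the level $0$ only $0$ and $\pm2$ are compatible with inversion, so its dimension is $2$, $3$ or $4$. Hence $\dim W\not\equiv1\pmod 4$, a contradiction.
\end{pf}

\section{Cayley--Hamilton and Newton identities for partial traces}\label{s:ch}

In this section and the next one the rank $p$ is arbitrary. Let $T$ be the torus of a grading for which $\La^p$ has weight $0$, and put $\E=\bigoplus_x\End V_x$. For $a\in T$ and an operator $Z$ on $V^{\ot m}$, write $\langle Z\rangle=\Tr_{(2\dots m)}(a_2\cdots a_mZ)$. Put $G_k=R_1\cdots R_k$. We define operators and a linear form on $\E$ by
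$$
\Phi^\pm(X)=\langle R_1^{\pm1}X_2\rangle,\qquad
\Theta_k(X)=\langle A^{(k)}_{2\dots k+1}G_kX_{k+1}G_k^{-1}\rangle,\qquad
\tau(X)=\Tr(aX).
$$
When necessary, the point $a$ is shown as a subscript. The entries of $\Theta_k$ are linear combinations of the characters of $T$ occurring in $\La^k$. We have $\Phi^+(X)-\Phi^-(X)=\nu\tau(X)I$.

The next proposition adapts to these operators the proof of the Cayley--Hamilton--Newton identities given in \cite{IOP}.

\begin{proposition}\label{ch}
The operators $\Theta_k$ commute with each other and with $\Phi^\pm$. They satisfy $\Theta_k(I)=E_kI$ and $\tau\Theta_k=E_k\tau$. Moreover,
\begin{gather}
\sum_{k=0}^pq^{\pm k}(-\Phi^\pm)^{p-k}\Theta_k=0,\label{CH}\\
1+\nu\,\tau\bigl((x-\Phi^+)^{-1}I\bigr)=\prod_{l=1}^p\frac{x-q^{-1}\al_l}{x-q\al_l}.\label{newton}
\end{gather}
\end{proposition}

\begin{pf}
We have $R_{i+1}G_k=G_kR_i$ for $i<k$. This gives the formulae for $\Theta_k(I)$ and $\tau\Theta_k$. It also shows that $Y=G_kX_{k+1}G_k^{-1}$ commutes with $R_2,\dots,R_k$. These matrices can be moved cyclically inside $\langle\ \rangle$. So, for $h$ in the algebra they generate, $\langle hY\rangle$ depends only on the conjugacy class of $h$. The product $\Theta_l\Theta_m$ has this form with $h=A^{(l)}\ot A^{(m)}$, which is conjugate to $A^{(m)}\ot A^{(l)}$. Hence the $\Theta_k$ commute.

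Put $H=R_2\cdots R_{k+1}$. The braid relation $G_kR_{k+1}G_k^{-1}=H^{-1}R_1H$ gives
$$
\Theta_k\Phi^+(X)=\langle A^{(k)}_{2\dots k+1}H^{-1}R_1HX_{k+2}\rangle
=\langle R_1A^{(k)}_{3\dots k+2}HX_{k+2}H^{-1}\rangle=\Phi^+\Theta_k(X).
$$
The operator $\Theta_k$ also commutes with $X\mapsto\tau(X)I$, and hence with $\Phi^-$.

Put $N^+_k(X)=\langle YA^{(k+1)}\rangle$ and $N^-_k(X)=\langle A^{(k+1)}Y\rangle$. Write $A'=A^{(k)}_{2\dots k+1}$ and $Y=R_1Y'R_1^{-1}$, where $Y'$ acts in the spaces $2,\dots,k+1$. Then
$$
\langle YA'R_1A'\rangle=\langle R_1Y'A'\rangle=\Phi^+N^+_{k-1}(X),\qquad
\langle A'R_1^{-1}A'Y\rangle=\langle A'Y'R_1^{-1}\rangle=\Phi^-N^-_{k-1}(X).
$$
By (\ref{rec}) and induction,
$$(k+1)_qN_k^\pm=\sum_{j=0}^kq^{\pm j}(-\Phi^\pm)^{k-j}\Theta_j .$$
Since $N_p^\pm=0$, we get (\ref{CH}). Since $\tau(N_k^+I)=E_{k+1}$, we also get
$$P(qt;a)-P(q^{-1}t;a)=\nu t\,P(qt;a)\,\tau\bigl((1+t\Phi^+)^{-1}I\bigr).$$
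For $t=-1/x$ this is (\ref{newton}).
\end{pf}

Suppose that the $\al_l(a)$ are distinct, and put
$$
X_j=\prod_{l\ne j}(\Phi^+-q\al_l)\,I,\qquad \ell_j=\tau\circ\prod_{l\ne j}(\Phi^+-q\al_l).
$$
By (\ref{CH}), each of these is either zero or a joint eigenvector (respectively, eigencovector) of $(\Phi^+,\Theta_1,\dots,\Theta_p)$, with the eigenvalue $(q\al_j,E_1,\dots,E_p)$. We call these $p$ joint eigenvalues {\em principal}. Taking a residue in (\ref{newton}), we find
\begin{equation}\label{pairing}
\ell_j(X_j)=q^{p-1}\al_j\prod_{l\ne j}(\al_j-\al_l)(q\al_j-q^{-1}\al_l).
\end{equation}
The factors $q\al_j-q^{-1}\al_l$ are those which appear in the quantum multiplicities of \cite{GS1}. When one of them vanishes, there is a relation between the points $a$ and $a^{-1}$. Recall that the roots at $a^{-1}$ are the $\al_l^{-1}$.

\begin{lemma}\label{dual}
Let $\al_i=q^2\al_j$ at $a$. Then $X_j$ vanishes at $a$ if and only if the covector $\ell$ of the root $\al_i^{-1}$ vanishes at $a^{-1}$.
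\end{lemma}

\begin{pf}
Put $x=q\al_j$. The vector $X_j$ vanishes exactly when $x$ is not an eigenvalue of $\Phi^+_a$ on the cyclic subspace of $I$. Let $L\subset\E^*$ be the cyclic subspace of $\tau_{a^{-1}}$. It is the same for $\Phi^+_{a^{-1}}$ and $\Phi^-_{a^{-1}}$. The covector in question vanishes exactly when $x^{-1}=q\al_i^{-1}$ is not an eigenvalue of $\Phi^+_{a^{-1}}$ on $L$.

The ratio of the characteristic polynomials of $\Phi^\mp_{a^{-1}}$ on $L$ is the function (\ref{newton}) for the point $a^{-1}$. It has neither a zero nor a pole at $x^{-1}$. So in the last condition we may replace $\Phi^+_{a^{-1}}$ by $\Phi^-_{a^{-1}}$.

Define an isomorphism $J:\E\to\E^*$ by $J(X)(Y)=\Tr(XC^{-1}Y)$. By F2) and (\ref{C}),
$$(\Phi_a^+)^{-1}X=a^{-1}\Tr_{(2)}\bigl(R_{21}^{-1}(XC^{-1})_2\bigr)C,\qquad(\Phi^+_a)^{-1}I=a^{-1}C .$$
Thus $J((\Phi_a^+)^{-1}X)=J(X)\circ\Phi^-_{a^{-1}}$ and $J(a^{-1}C)=\tau_{a^{-1}}$. So $J$ identifies the two cyclic subspaces and inverts the eigenvalues.
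\end{pf}

\section{Jordan blocks on the walls $\al_i=q^2\al_j$}\label{s:walls}

Throughout this section $P(t)$ is irreducible over $\Q$ and $\dim T\ge2$. We regard $T$ as a split torus over $\Q$.

Let $\Sigma$ be the variety of triples $(a,\al,\beta)$ such that the $\al_l(a)$ are distinct and $\al\neq\beta$ are two of them. It is defined over $\Q$ and \'etale over $T$. Put
$$\rho=\al/\beta,\qquad \iota(a,\al,\beta)=(a^{-1},\beta^{-1},\al^{-1}).$$
The involution $\iota$ preserves $\rho$. We call the complex irreducible components of the hypersurface $\rho=q^2$ the {\em walls}. The critical values of $\rho$ are algebraic, so $\rho-q^2$ vanishes to the first order on each wall.

\begin{definition}
A $\Q$-irreducible component of $\Sigma$ is symmetric if $\iota$ preserves it and fixes every rational function on it which is algebraic over $\Q(\rho)$.
\end{definition}

Since $q^2$ is transcendental, $\rho=q^2$ is a geometric generic fiber of $\rho$. The walls in a given component therefore correspond to the embeddings into $\C$, with $\rho\mapsto q^2$, of the field of these algebraic functions. So $\iota$ preserves every wall in a symmetric component.

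\begin{lemma}\label{jordan}
At the generic point $(a,\al_i,\al_j)$ of a wall in a symmetric component, the joint eigenvalue $(q\al_j,E_1,\dots,E_p)$ has algebraic multiplicity at least two on $\E$.
\end{lemma}

\begin{pf}
By Lemma \ref{dual}, $X_j$ vanishes on the wall if and only if $\ell_j$ does. They cannot both vanish, since (\ref{pairing}) has a simple zero on the wall. So at the generic point we have a non-zero eigenvector and a non-zero eigencovector with $\ell_j(X_j)=0$. This is impossible for a simple joint eigenvalue.
\end{pf}

To find symmetric components we use convexity. At the positive points $a=e^\si$, order the roots as $\al_1\ge\dots\ge\al_p$. By F4),
$$\log(\al_1\cdots\al_k)=\lim_{N\to\infty}N^{-1}\log\Tr(e^\si|V_{(N^k)})$$
is a convex function of $\si$. The roots are distinct at $\si=0$. So we can realize the splitting field $\mathbb F$ of $P(t;a)$ over $\Q(T)$ as a field of germs of real meromorphic functions at $\si=0$. We have $\al_i(e^{-\si})=\al_{p+1-i}(e^\si)^{-1}$.

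\begin{lemma}\label{even}
Let $\rho\in\mathbb F$ be an even analytic germ with a strict minimum at $0$. Then every $\psi\in\mathbb F$ which is algebraic over $\Q(\rho)$ is even.
\end{lemma}

\begin{pf}
Multiplying by a polynomial in $\rho$, we may assume that $\psi$ is integral over $\Q[\rho]$, and hence analytic. Suppose that $\psi(\si)-\psi(-\si)$ is non-zero. It satisfies a polynomial equation over $\Q[\rho]$ with a non-zero constant term $c(\rho)$. Being real and odd, it has a zero on every small sphere around $0$, because these spheres are connected. At such zeros $c(\rho)=0$. So $\rho$ takes its minimal value at points arbitrarily close to $0$, a contradiction.
\end{pf}

\begin{lemma}\label{outer}
The component of $\Sigma$ containing $(1,\al_1,\al_p)$ is symmetric.
\end{lemma}

\begin{pf}
This point is fixed by $\iota$, which acts on germs by $\si\mapsto-\si$. The function $\log\rho=\log\al_1+\log(\al_1\cdots\al_{p-1})$ is even and convex. Suppose that its minimum at $0$ is not strict. Then both summands are affine on a segment, so $\al_1(e^{s\si})=\al_1(1)e^{cs}$ for some $\si\ne0$ and all small $s$.

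Substitute this in $P(-\al_1^{-1};e^{s\si})=0$ and collect the terms independent of $s$. We get a rational polynomial of degree at most $p$, with constant term $1$, vanishing at $-\al_1(1)^{-1}$. It must be $P$. Hence $\si$ equals $c$ on all weights of $V$. Since $\La^p$ has weight $0$, we get $c=0$ and $\si=0$. So the minimum is strict, and Lemma \ref{even} applies.
\end{pf}

We can now state the obstruction. By Lemma \ref{outer}, its first hypothesis holds whenever the Galois group of $P(t;a)$ over $\Q(T)$ is doubly transitive.

\begin{proposition}\label{bound}
Suppose that all components of $\Sigma$ are symmetric. Suppose also that for some generic $\si$ the highest and the lowest weights of $V$ have multiplicity one. Then $\sum_xn_x^2\ge2p$. If $p=4$, then $\sum_xn_x^2\ge10$.
\end{proposition}

\begin{pf}
Extend $\deg=\deg_\si$, as well as $\deg_{-\si}$, to an algebraic closure of $\C(T)$. Let $w_k$ be the width of $E_k$. By (\ref{concave}), the sequence $w_k=w_{p-k}$ is concave, with $w_0=0<w_1$.

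{\bf Step 1.} The operator $\Phi^+$ is the multiplication by $a$ followed by a constant invertible operator. The leading coefficients of $\Phi^+$ and of its inverse therefore have rank one. So at most one eigenvalue $x$ has $\deg x\ge\deg E_1$, and at most one has $\deg x^{-1}\ge\deg E_{p-1}$. Both are attained among the $q\al_j$, because $E_1=\sum\al_j$ and $E_{p-1}=\sum\al_j^{-1}$.

The polynomial $P(t;a)$ is irreducible over $\Q(T)$, since $P(t;1)$ is irreducible. Its factors over $\C(T)$ are Galois conjugate, so each of them has a root $\al_j$ of degree $\deg E_1$. Hence there is only one factor. It follows that all $q\al_j$ are simple eigenvalues of $\Phi^+$ over $\C(T)$.

Let $\mathcal B$ be the set of distinct non-principal joint eigenvalues $b=(x,\theta_1,\dots,\theta_p)$. We have $|\mathcal B|\le\dim\E-p$. If $\theta_k=E_k$ for all $k$, then $x$ is one of the $q\al_j$ by (\ref{CH}), contrary to their simplicity. So for $b\in\mathcal B$ we may choose $k(b)$ with $\theta_{k(b)}\ne E_{k(b)}$. We make the choice constant on Galois orbits, and we avoid $k=2$ when possible. Then
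$$
F=\prod_{b\in\mathcal B}(\theta_{k(b)}-E_{k(b)})
$$
is a non-zero Laurent polynomial of width at most $\sum_bw_{k(b)}$.

{\bf Step 2.} We claim that $F$ is divisible by
$$\Omega=\prod_{i\ne j}(q\al_j-q^{-1}\al_i).$$
Let $v$ be the valuation of a prime divisor of $\Omega$, extended to the algebraic closure. This divisor is not defined over $\overline\Q$, since a ratio of roots equals $q^2$ on it. So it is not contained in the discriminant locus. Every factor of $\Omega$ with $v>0$ thus corresponds to a wall and has $v=1$.

For such a factor, consider the elements of $\mathcal B$ which specialize to $(q\al_j,E_1,\dots,E_p)$. By Lemma \ref{jordan} they form a non-empty set. This set is stable under the inertia group, so it contributes a positive integer to $v(F)$. Different factors have different $j$ and give disjoint sets. This proves the claim.

Since $q$ is transcendental, $\deg(q\al_j-q^{-1}\al_i)=\max(\deg\al_i,\deg\al_j)$. Also, $\deg E_k$ is at most the sum of the $k$ largest degrees of the roots. So $\deg\Omega\ge2\sum_k\deg E_k$, and the same holds for $-\si$. We obtain
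\begin{equation}\label{widths}
2\sum_{k=1}^{p-1}w_k\le\sum_{b\in\mathcal B}w_{k(b)}.
\end{equation}
By concavity, the left hand side is at least $p\max w_k$. Hence $|\mathcal B|\ge p$.

{\bf Step 3.} Let $p=4$. The operators $\Phi^+$ and $\Phi^-$ coincide modulo the span of the principal eigenvectors, which contains $I$. So every $b\in\mathcal B$ satisfies both identities (\ref{CH}) with the same $x$. If $k(b)=2$, then $\theta_k=E_k$ for $k\ne2$. Eliminating $\theta_2$, we get
$$\de x^4-E_1x^3+E_3x-\de=0,$$
and $x$ determines $\theta_2$. This equation has a root with $\deg x\ge\deg E_1$, and another one with $\deg x^{-1}\ge\deg E_3$. By Step 1, neither of them occurs in $\mathcal B$. So $k(b)=2$ for at most two elements.

Since $w_2\ge w_1=w_3$ and $w_4=0$, the assumption $|\mathcal B|\le5$ turns (\ref{widths}) into $4w_1+2w_2\le3w_1+2w_2$. This is false, so $\dim\E\ge10$.
\end{pf}

\section{Proof of the main theorem}\label{s:end}

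We return to $P=P_0$ and write $f=E_1$, $w=E_2$, $g=E_3$. The polynomial $P_0$ is irreducible. Since $P_0(1)P_0(-1)=29$ is not a square in $\Q(\sqrt5)$, its Galois group is the full dihedral group $D_4$ of order $8$ preserving the partition $\{\al_1,\al_4\},\{\al_2,\al_3\}$. So the Galois group of $\mathbb F$ over $\Q(T)$ is $S_4$ or $D_4$. We need two lemmas about the second possibility.

\begin{lemma}\label{recip}
If $\dim T=2$ and the Galois group is $D_4$, then $\al_1\al_4=1$. Consequently $f=g$.
\end{lemma}

\begin{pf}
Put $d=\al_1\al_4$ and suppose that $d\neq1$. The element $y=d+d^{-1}=\al_1\al_4+\al_2\al_3$ is a non-constant Laurent polynomial over $\Q$, and $y(a^{-1})=y(a)$.

{\bf Step 1.} We show that $y$ depends on one character only. The germ $\log d$ is odd, and $y-2=(d^{1/2}-d^{-1/2})^2$. So the irreducible factors of $y-2$ which vanish at $a=1$ have even multiplicities. Their product is $u^2$, where $u$ vanishes at $a=1$ to an odd order. The polynomials $u(a^{-1})$ and $u(a)$ have the same divisor, and comparison of the lowest terms gives $u(a^{-1})=-\chi(a)u(a)$ for a character $\chi$. So $u(e^\si)$ has a zero on every circle around $0$. Let $\si_0$ be a limit direction of a sequence of such zeros tending to infinity.

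At positive points, $E_k/(\al_1\cdots\al_k)$ lies between $1$ and $6$. Hence $\log(\al_1\cdots\al_k)=\deg_\si E_k+O(1)$, uniformly in $\si$. At each positive point $y$ equals one of the numbers $\al_1\al_m+(\al_1\al_m)^{-1}$, $m=2,3,4$. Their logarithms are $\eta_m(\si)+O(1)$, where the $\eta_m\ge0$ are continuous and homogeneous of degree one.

Take a small $\epsilon>0$ and a narrow sector around $\si_0$, on which each $\eta_m(\si)/|\si|$ is either everywhere below $\epsilon/2$ or everywhere above $2\epsilon$. Far out in the sector, the continuous function $|\si|^{-1}\log y(e^\si)$ omits the value $\epsilon$. It is small at our zeros of $u$, so it stays below $\epsilon$. Letting $\si$ go to infinity along generic rays, and then letting $\epsilon\to0$, we get $\deg_{\si_0}y\le0$. Since $y$ is even, $\si_0$ vanishes on all its exponents. So $T$ has coordinates $s,z$ such that $y\in\Q[s^{\pm1}]$.

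{\bf Step 2.} Put $x=\al_1+\al_4$ and $x'=\al_2+\al_3$. The equations $f=x+x'$ and $g=x/d+x'd$ show that
$$x=\sum_jc_j(s)z^j,\qquad x'=\sum_jc'_j(s)z^j,\qquad c_j,c_j'\in\Q(s,d).$$
Since $x(1)=(7+\sqrt5)/2$, we have $d\notin\Q(s)$, and the Taylor coefficients of $d$ at $s=1$ generate $\Q(\sqrt5)$. Conjugation of these coefficients sends $d$ to $d^{-1}$ and $c_j$ to $c_j'$. The identity $x(a^{-1})=x(a)/d$ gives
\begin{equation}\label{cm}
c_{-j}(s)=d(s)\,c_j(s^{-1}).
\end{equation}

Let $m>0$ be the largest index with $c_m\neq0$. The top and bottom layers of $V$ with respect to $z$ have the graded Poincar\'e polynomials $(1+c_{\pm m}t)(1+c'_{\pm m}t)$. By (\ref{cm}) they have the same dimension, which is at most $3$. The numbers $c_m(1)$ and $c'_m(1)$ are conjugate positive integers of $\Q(\sqrt5)$. So they are $1,1$ or $(3\pm\sqrt5)/2$. Thus both layers are even of rank two, and the weights of each of them are centrally symmetric.

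If the dimension is $2$, then $c_{\pm m}$ are monomials. If it is $3$, then $c_{\pm m}=s^{i_\pm}\beta(s^{j_\pm})$ with $j_\pm\ge0$. Here $\beta(s)=\beta(s^{-1})$ is the germ defined by $\beta+\beta^{-1}=s+1+s^{-1}$ and $\beta(1)=c_m(1)$. Both $c_m$ and $c_{-m}$ generate $\Q(s,d)$, and the field generated by $\beta(s^j)$ has $4j$ branch points in $\C^*$. So $j_+=j_-$. In either case (\ref{cm}) shows that $d$ is a monomial, a contradiction.
\end{pf}

\begin{lemma}\label{allsym}
If $\dim T=2$ and $V$ has at least six weights, then all components of $\Sigma$ are symmetric.
\end{lemma}

\begin{pf}
By Lemma \ref{outer} we may assume that the Galois group is $D_4$. It remains to treat the component containing $(1,\al_1,\al_3)$. Its function field is $\mathbb F$. By Lemma \ref{recip}, $\rho=\al_1\al_2$, the germs $\al_i$ are even, and $\iota$ is the composition of $\si\mapsto-\si$ with the Galois automorphism $\pi=(12)(34)$. We show that each of these two maps fixes the elements algebraic over $\Q(\rho)$.

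{\bf Step 1.} The germ $\log\rho$ is even and convex. Suppose it is constant along a segment $s\si$ with $\si\ne0$. The four functions $\al_1^{\pm1}\al_2^{\pm1}$ are the roots of a polynomial with coefficients in $\Z[T]$. Restrict it to $e^{s\si}$ and separate the exponentials. We see that all conjugates of $\rho(1)$ are roots for all $s$. There are four of them, so $w(e^{s\si})$ is constant. This contradicts (\ref{concave}). So Lemma \ref{even} applies.

{\bf Step 2.} Since $f=g$, the weights are $0,\pm a,\pm b,\pm c$, all of multiplicity one. There is a single linear relation among $a,b,c$. It must be of the form $x+y=z+u$ and involve all three of them. Otherwise the function equal to $\pm1$ on one pair of opposite weights and to $0$ elsewhere would be a grading, contrary to Lemma \ref{three}. Up to signs and permutations the relation is $c=a+b$ or $2c=a+b$. In suitable coordinates $s,z$ on $T$ we thus have
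$$
{\rm(i)}\quad f=1+s+z+sz+s^{-1}+z^{-1}+(sz)^{-1}\qquad\hbox{or}\qquad
{\rm(ii)}\quad f=1+(z+z^{-1})(s+1+s^{-1}).
$$
Put $D=(\al_1+\al_4-\al_2-\al_3)^2=f^2-4w+8$. Its Newton polygon is twice that of $f$, its coefficients at the vertices equal $1$, and $D(1)=5$.

We claim that $D$ has an irreducible factor over $\C$ of odd multiplicity on whose zero set $f$ is not constant. Suppose not. Then every factor of odd multiplicity divides some $f-\lambda$. It cannot be a proper divisor, for the following reasons.

In case (i), the Newton polygon of a proper divisor is a segment, a triangle or a parallelogram, with no lattice points other than its vertices. Comparison of the edges shows that we may take all its coefficients equal to $1$. Then it divides $D$ over $\Z$, and $2$, $3$ or $4$ divides $5$.

In case (ii), $f-\lambda$ is irreducible for $\lambda\ne1$, because its discriminant in $z$ is not a square. For $\lambda=1$, the rationality of $D$ would make $z+z^{-1}$ or $s+1+s^{-1}$ a divisor of $D$. Then $2$ or $3$ divides $5$.

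Hence $D=M^2\prod_{j=1}^m(f-\lambda_j)$ up to a monomial, where $m\le2$.

If $m=0$, normalize $M$ to have the coefficient $1$ at a vertex. Then $M$ is rational, and $5$ is a square in $\Q$.

If $m=1$, take an edge of the polygon of $f$ which carries exactly two monomials $u,v$. The corresponding part of $D$ is $(u+v)^2-4\epsilon uv$ for a number $\epsilon$. It is not $u+v$ times a square and a monomial.

If $m=2$, then $w=Nf+{\rm const}$. At positive points $w-2f+2=(\al_1+\al_1^{-1}-2)(\al_2+\al_2^{-1}-2)\ge0$, so $N\ge2$. But for a vertex $v$ of the weight polygon, $\Gamma$ maps the $N$-dimensional space $W_v\ot V_v$ into $V_v\ot(V_0\wedge V_v)$, whose dimension is at most one. The claim is proved.

{\bf Step 3.} The prime divisor of $\Q(T)$ found in Step 2 ramifies in $\Q(T)(\sqrt D)$. Its inertia group is generated by an element exchanging $\{1,4\}$ and $\{2,3\}$. A cycle of length four would make all roots congruent, and then $f=\pm4$ on the divisor. So, after conjugation, we have a valuation of $\mathbb F$ whose inertia group is generated by $\pi$.

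In its residue field $\al_1=\al_2$, so $\rho=\al_1^2$ and $f=2(\al_1+\al_1^{-1})$. Thus the residue of $\rho$ is transcendental. The valuation is therefore trivial on the algebraic closure of $\Q(\rho)$ in $\mathbb F$. For $\psi$ in this field, $\psi-\pi\psi$ lies in the same field and has positive valuation. Hence $\pi\psi=\psi$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main}\ \ }
Let $q$ be transcendental and suppose that $P=P_0$. By Proposition \ref{exist} there is a grading of rank at least two. A generic projection makes its rank exactly two. By Proposition \ref{few} it has at least six weights, so $\sum n_x^2\le9$. At most one weight is multiple, and the weights are not collinear. So there is a generic $\si$ for which the highest and the lowest weights are simple. By Lemma \ref{allsym} and Proposition \ref{bound}, $\sum n_x^2\ge10$. This is a contradiction.

Now consider all pairs $(q,R)$, where $R$ is a Hecke symmetry on $\C^7$ with $\dim\La^k=13,7,1,0$ for $k=2,3,4,5$. They form a constructible set defined over $\Q$. Its projection $S$ to the $q$-line is constructible and contains no transcendental point. So $S$ is finite.\hfill\rule{6.5pt}{6.5pt}

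\medskip
\noindent{\bf Proof of Corollary \ref{list}\ \ }
The products with integer $c$ are realized in \cite{G}. Conversely, the numbers $c$ in (\ref{factors}) are algebraic integers, and they occur together with all their conjugates. Suppose that some $c$ has degree $m\ge2$. Then $c-2$ is a totally positive algebraic integer different from $1$, so its trace exceeds $m$. Hence $\dim V\ge3m+1$. For $\dim V\le7$ this forces $m=2$ and $c-2=(3\pm\sqrt5)/2$, with no other factors. So $P=P_0$, and Theorem \ref{main} applies.\hfill\rule{6.5pt}{6.5pt}

\end{document}
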